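\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cns}[thm]{Construction}
\newtheorem{pbm}[thm]{Problem}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{Z}}_{> 0}}
\newcommand{\ph}{\varphi}
\newcommand{\sm}{\sigma}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\T}{\operatorname{T}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\andeqn}{\qquad {\mbox{and}} \qquad}

\title[AH algebras indexed by the branches of a tree]{Simple AH~algebras
indexed by the branches of a tree: a short proof of a theorem of
Hirshberg and Phillips}
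\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Hirshberg and Phillips proved that uncountably many simple unital
AH~algebras of stable rank one, no two of them isomorphic,
can share an Elliott invariant
and any prescribed radius of comparison in $(0, \infty)$.
We give a short proof.
The algebras come from a single direct system over the binary tree,
by doubling the matrix sizes away from one branch.
Their common Elliott invariant never has to be computed.
\end{abstract}

\maketitle

The Elliott invariant of a unital C*-algebra records
its scaled ordered $K_0$-group, its $K_1$-group, its tracial states,
and the values of those states on~$K_0$.
It classifies the simple separable unital nuclear $\mathcal{Z}$-stable
algebras in the UCT class (see \cite{EGLN, TWW}).
Toms~\cite{TmsAnn}, building on work of Villadsen~\cite{Vld},
showed that it does not classify simple AH~algebras,
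and his radius of comparison~\cite{TmsFlat}
separates uncountably many with the same Elliott invariant
(\cite[Theorem~5.11]{TmsCmp}).
For certain Villadsen algebras,
this one extra number completes the classification (\cite{ELN}).
Hirshberg and Phillips showed that in general it does not:
for each $\omega \in (0, \infty)$,
there are uncountably many isomorphism classes
of simple unital AH~algebras of stable rank one
having radius of comparison~$\omega$ and a common Elliott invariant
(\cite[Theorem~3.11]{HP}).
Our purpose is to give a simpler proof of their theorem.

The proof in~\cite{HP} couples two Villadsen systems
and varies the dimension growth of one of them.
The spaces then change from one algebra to the next.
To match the Elliott invariants,
the trace simplex is identified, through an approximate intertwining,
with the join of two Poulsen simplexes.
To tell the algebras apart by the radii of comparison of two corners,
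the ordered $K_0$-group and its automorphisms are determined.
The parameters are supplied by two recursive constructions
of integer sequences with prescribed infinite products.
Elliott and Niu~\cite{EN1} have since placed these examples
in a larger class, which they classify using a comparison radius function;
they also use such a function
to distinguish certain Villadsen algebras with different seed spaces.
In~\cite{EN2} they identify the radius of comparison
of a simple AH~algebra with diagonal maps as half its mean dimension.
The proof below needs none of these steps or results.

Here is the idea.
We fix all the spaces, and all the maps between them, once and for all.
The summands at level~$n$ are indexed by the binary words of length~$n$.
Each summand receives many coordinate projections from its parent,
together with a point evaluation.
Given an infinite branch~$\xi$ of the tree,
we use matrices of size $r (n)$ on the branch and of size $2 r (n)$ off it.
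In the following picture the double arrows follow~$\xi$,
and the point evaluations are left out:
\[
\xymatrix@R=0.5pc{
 & C (X_2, M_{2 r (2)}) \ar[r] & \cdots \\
C (X_1, M_{r (1)}) \ar[ur] \ar@{=>}[r]
 & C (X_2, M_{r (2)}) \ar@{=>}[r] & \cdots \\
C (X_1, M_{2 r (1)}) \ar[r] \ar[dr]
 & C (X_2, M_{2 r (2)}) \ar[r] & \cdots \\
 & C (X_2, M_{2 r (2)}) \ar[r] & \cdots
}
\]
Call the direct limit $A_{\xi}$.
Normalized traces do not see the doubling,
and neither does $K_0$, which is $2$-divisible.
So the Elliott invariant is independent of~$\xi$.
The radius of comparison, in contrast,
is governed by the smallest matrices, which lie on the branch.
It equals $\omega$ for every~$\xi$.
But for a suitable corner of $A_{\xi}$ it is an injective function of~$\xi$.
A separable algebra has only countably many corners up to isomorphism,
so each isomorphism class accounts for only countably many branches.

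Several ingredients are borrowed.
The use of radii of comparison of corners
is due to Hirshberg and Phillips (\cite{HPas, HP}).
Our lower bound is Villadsen's Chern class argument~\cite{Vld},
adapted to positive elements in~\cite{TmsAnn},
and carried out on cones over products of spheres as in~\cite{HPas}.
Toms showed in~\cite{TmsInf} that enlarging all the matrices
can change the radius of comparison without changing the Elliott invariant,
and the count of Morita equivalence classes in \cite[Theorem~5.11]{TmsCmp}
is a precedent for our last step.
Villadsen systems with a growing number of summands occur in~\cite{Hrs},
and systems over trees are suggested in \cite[Section~4]{HP}.
What is new here, as far as we know, is to double off a branch
and to let the branch be the parameter.
There is a price: unlike~\cite{HP}, we do not identify the trace simplex,
and we obtain a pairwise nonisomorphic family
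only after choosing one branch for each isomorphism class.

Section~\ref{Sec_Tree} contains the construction
and the calculation of radii of comparison.
Section~\ref{Sec_Ell} compares the Elliott invariants.
The main result, Theorem~\ref{T_Main}, is proved in Section~\ref{Sec_Count}.

\section{Villadsen systems over the binary tree}\label{Sec_Tree}

Let $B$ be a unital AH~algebra, with tracial state space $\T (B)$.
Tracial states are extended to $M_{\infty} (B)$
using the unnormalized matrix trace~$\Tr$.
For $a, b \in M_{\infty} (B)_{+}$,
put $d_{\tau} (a) = \lim_{n} \tau (a^{1/n})$,
and write $a \precsim b$ if $a$ is a norm limit of elements $y b y^*$
with $y \in M_{\infty} (B)$.
The radius of comparison $\rc (B)$ is the infimum of those $\rho \geq 0$
for which the inequalities $d_{\tau} (a) + \rho < d_{\tau} (b)$,
for all $\tau \in \T (B)$, force $a \precsim b$.
(By~\cite{Hgp}, quasitraces need not be considered.)

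A \emph{diagonal system} is a direct sequence of algebras
$B_n = \bigoplus_{j} C (Y_{n, j}, M_{l (n, j)})$,
with finite sums and connected compact metric spaces $Y_{n, j}$,
whose connecting maps are unital and have, in each summand of $B_{n + 1}$,
the form $f \mapsto \diag (f_{j_1} \circ h_1, \ldots, f_{j_t} \circ h_t)$
for continuous maps $h_1, \ldots, h_t$.
Apart from textbook material,
we use just the following two general facts.
Both are also quoted in~\cite{HP}.

\begin{thm}\label{T_Known}
Let $B$ be the direct limit of a diagonal system, with notation as above.
\begin{enumerate}
\item\label{I_sr}
(\cite[Theorem~4.1]{EHT}.)
If $B$ is simple, then $B$ has stable rank one.
\item\label{I_Upper}
(\cite[Theorem~5.1]{TmsCmp}
with \cite[Propositions 3.2.3 and~3.2.4(iii)]{BRTTW};
see also \cite[Lemma~5.1]{AA}.)
We have
\[
\rc (B) \leq \liminf_{n \to \infty} \, \max_j
   \frac{\dim (Y_{n, j})}{2 l (n, j)}.
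\]
\end{enumerate}
\end{thm}

Let $W_n = \{ 0, 1 \}^n$ be the set of binary words of length~$n$,
so that $W_0$ contains only the empty word.
Appending a digit $i$ to a word $v$ gives the word $v i$.
A \emph{branch} is a sequence $\xi = (\xi_1, \xi_2, \ldots)$ in $\{ 0, 1 \}$,
and $\xi | n$ denotes the word $\xi_1 \xi_2 \cdots \xi_n$.

\begin{cns}\label{Cn_Main}
Fix $\omega \in (0, \infty)$.
Throughout, $n$ ranges over~$\N$.
The choices in (\ref{I_Num})--(\ref{I_Pts}) are common to all branches.
\begin{enumerate}
\item\label{I_Num}
Set $d (n) = 8^n$, $s (1) = 1$, $r (1) = 2$, and
\[
s (n + 1) = d (n) s (n),
\qquad
r (n + 1) = [d (n) + 2] r (n).
\]
Since $\sum_n 1 / d (n) < \infty$,
the ratios $r (n) / s (n)$ increase to a finite limit~$\lambda$.
Set $k (n) = \lfloor \lambda \omega s (n) \rfloor$.
Then
\[
k (n + 1) \geq d (n) k (n)
\andeqn
\lim_{n \to \infty} \frac{k (n)}{s (n)} = \lambda \omega.
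\]
\item\label{I_Sp}
Let $X_n$ be the cone over $(S^2)^{k (n)}$.
It is contractible and has dimension $2 k (n) + 1$.
We write its points as $[t, z]$,
with $t \in [0, 1]$ and $z \in (S^2)^{k (n)}$, the vertex being at $t = 0$.
For $j = 1, 2, \ldots, d (n)$,
define a surjection $P_{n, j} \colon X_{n + 1} \to X_n$ by
\[
P_{n, j} ([t, z])
 = \bigl[ t, \, (z_{(j - 1) k (n) + 1}, \ldots, z_{j k (n)}) \bigr].
\]
\item\label{I_Pts}
Choose $u_n \in W_{n - 1}$ and $x_n \in X_n$ with the following property:
for all $m \in \N$, all $v \in W_m$, and all nonempty open $U \subset X_m$,
there is $n > m$ such that $u_n$ begins with~$v$ and
$(P_{m, 1} \circ \cdots \circ P_{n - 1, 1}) (x_n) \in U$.
(It is enough to treat countably many triples $(m, v, U)$,
and we can devote a separate value of~$n$ to each.)
\item\label{I_Alg}
Now let $\xi$ be a branch.
For $v \in W_n$, set $\sm (v) = 1$ if $v = \xi | n$
and $\sm (v) = 2$ otherwise.
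Define
\[
A_n = \bigoplus_{v \in W_n} C \bigl( X_n, \, M_{\sm (v) r (n)} \bigr).
\]
We regard elements of $A_n$ as matrix valued functions on $W_n \times X_n$.
\item\label{I_Map}
For $f \in A_n$, $v \in W_n$, $i \in \{ 0, 1 \}$, and $x \in X_{n + 1}$,
let $\ph_{n + 1, n} (f) (v i, x)$ be the block diagonal matrix
with the following blocks:
\begin{itemize}
\item
$f (v, P_{n, j} (x))$ for $j = 1, 2, \ldots, d (n)$,
each repeated $\sm (v i) / \sm (v)$ times;
\item
$f (u_n i, x_n)$, repeated $2 \sm (v i) / \sm (u_n i)$ times.
\end{itemize}
These multiplicities are positive integers,
because $\sm (v) = 2$ implies $\sm (v i) = 2$.
The total size is $\sm (v i) [d (n) + 2] r (n) = \sm (v i) r (n + 1)$.
Thus $\ph_{n + 1, n} \colon A_n \to A_{n + 1}$
is an injective unital homomorphism.
Write $\ph_{m, n} \colon A_n \to A_m$ for the composite maps,
set $A_{\xi} = \varinjlim_n A_n$,
and identify each $A_n$ with its image in~$A_{\xi}$.
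\end{enumerate}
\end{cns}

For $f \in M_{\infty} (A_n)$, define $\tr (f) \in C (W_n \times X_n)$ by
\[
\tr (f) (v, x) = \frac{\Tr (f (v, x))}{\sm (v) r (n)}.
\]
When we add up the traces of the blocks in~(\ref{I_Map}),
all the factors $\sm (\cdot)$ cancel.
The result is
\begin{equation}\label{Eq_Tr}
\tr (\ph_{n + 1, n} (f)) = \Phi_n (\tr (f)),
\end{equation}
where $\Phi_n \colon C (W_n \times X_n) \to C (W_{n + 1} \times X_{n + 1})$
is the averaging operator
\begin{equation}\label{Eq_Phi}
\Phi_n (g) (v i, x)
 = \frac{1}{d (n) + 2}
   \Biggl( \sum_{j = 1}^{d (n)} g (v, P_{n, j} (x))
       + 2 g (u_n i, x_n) \Biggr).
\end{equation}
This operator does not depend on~$\xi$.

\begin{lem}\label{L_Simple}
For every branch~$\xi$, the algebra $A_{\xi}$
is a simple separable unital AH~algebra with stable rank one.
\end{lem}

\begin{proof}
By Theorem \ref{T_Known}(\ref{I_sr}), only simplicity needs proof.
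A nonzero closed ideal of $A_{\xi}$
contains a nonzero element $f$ of some~$A_m$.
Choose $v \in W_m$ and a nonempty open set $U \subset X_m$
such that $f$ vanishes nowhere on $\{ v \} \times U$,
and take $n$ as in Construction \ref{Cn_Main}(\ref{I_Pts}).
For both $i = 0$ and $i = 1$,
the matrix $\ph_{n, m} (f) (u_n i, x_n)$ has the nonzero block
$f \bigl( v, (P_{m, 1} \circ \cdots \circ P_{n - 1, 1}) (x_n) \bigr)$.
Every value of $\ph_{n + 1, m} (f)$ has one of these two matrices as a block.
So $\ph_{n + 1, m} (f)$ vanishes nowhere,
and the closed ideal it generates in $A_{n + 1}$ contains~$1$.
\end{proof}

The next proposition treats $A_{\xi}$ and the corner we need at the same time.

\begin{prp}\label{P_rc}
Let $\xi$ be a branch,
and let $q \in A_1$ be a diagonal projection with $\tr (q) \geq \frac{1}{2}$.
Let $N (n)$ be the rank of $\ph_{n, 1} (q)$ in the summand indexed by $\xi | n$.
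Then $N (n) / s (n)$ is nondecreasing with limit $\theta \in [1, \lambda]$, and
\[
\rc (q A_{\xi} q) = \frac{\lambda \omega}{\theta}.
\]
In particular, $\rc (A_{\xi}) = \omega$.
\end{prp}

The topological input is Villadsen's obstruction~\cite{Vld},
whose proof we include.
Let $e \in C (S^2, M_2)$ be the projection
onto the tautological line bundle over $S^2 = \C P^1$,
and let $L_j$ be the pullback of this bundle to $(S^2)^k$
along the $j$-th coordinate.

\begin{lem}\label{L_Chern}
Let $J \subset \{ 1, 2, \ldots, k \}$ have $h$ elements.
If $\bigoplus_{j \in J} L_j$ embeds in a trivial bundle of rank~$\nu$,
then $\nu \geq 2 h$.
\end{lem}

\begin{proof}
Let $F$ be a complementary bundle, and put $\gamma_j = c_1 (L_j)$.
Since $\gamma_j^2 = 0$, the total Chern class of $F$ is
$\prod_{j \in J} (1 + \gamma_j)^{-1} = \prod_{j \in J} (1 - \gamma_j)$.
So $c_h (F) = \pm \prod_{j \in J} \gamma_j$,
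which is nonzero by the K\"{u}nneth formula.
Hence $\nu - h = \rank (F) \geq h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P_rc}]
The assertion about $\theta$ follows from
$N (n + 1) \geq d (n) N (n)$ and $1 \leq N (n) \leq r (n)$.
For $q = 1$ we have $N (n) = r (n)$ and $\theta = \lambda$,
so the last assertion is a special case of the formula.

Set $q_n = \ph_{n, 1} (q)$, $B_n = q_n A_n q_n$,
and $B = q A_{\xi} q = \varinjlim_n B_n$.
In each summand, $q_n$ is a constant diagonal projection;
let $N_v$ be its rank in the summand indexed by~$v$.
Deleting the zero rows and columns gives
$B_n = \bigoplus_{v \in W_n} C (X_n, M_{N_v})$,
and the connecting maps still have the blocks and multiplicities
listed in Construction \ref{Cn_Main}(\ref{I_Map}).
By (\ref{Eq_Tr}) and~(\ref{Eq_Phi}), we have $\tr (q_n) \geq \frac{1}{2}$.
So if $v \in W_n$ and $v \neq \xi | n$, then
$N_v \geq \frac{1}{2} \cdot 2 r (n) \geq N (n)$.
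Thus $N (n)$ is the smallest matrix size in~$B_n$,
and Theorem \ref{T_Known}(\ref{I_Upper}) gives
\[
\rc (B) \leq \lim_{n \to \infty} \frac{2 k (n) + 1}{2 N (n)}
        = \frac{\lambda \omega}{\theta}.
\]

For the reverse inequality, fix $n$ with $k (n) \geq 1$,
and set $\beta = 2 k (n) / (\theta s (n))$.
Let $a \in M_{\infty} (B_n)_{+}$ be given by
\[
a (\xi | n, \, [t, z]) = t \cdot \diag \bigl( e (z_1), \ldots, e (z_{k (n)}) \bigr)
\]
in the summand indexed by $\xi | n$, and by $0$ in the others.
Let $b \in M_{\infty} (B_n)$ be a projection
which, in the summand indexed by~$v$,
is constant of rank $\lceil \beta N_v \rceil - 1$.
A tracial state $\tau$ on $B$ is given on $B_n$
by integrating the normalized trace against a probability measure.
Therefore
\begin{equation}\label{Eq_Gap}
d_{\tau} (a) \leq \frac{k (n)}{N (n)}
\andeqn
d_{\tau} (b) \geq \beta - \frac{1}{N (n)}.
\end{equation}

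We claim that $a \not\precsim b$ in~$B$.
Otherwise, there are $m > n$ and $y \in M_{\infty} (B_m)$ such that
\begin{equation}\label{Eq_Wit}
\| y \ph_{m, n} (b) y^* - \ph_{m, n} (a) \| < 1.
\end{equation}
Let $a'$, $b'$, and $y'$ be the restrictions
of $\ph_{m, n} (a)$, $\ph_{m, n} (b)$, and~$y$
to the base $\{ t = 1 \} \cong (S^2)^{k (m)}$ of the cone
in the summand indexed by $\xi | m$.
Set $h = k (n) s (m) / s (n)$.

In each summand of $B_n$,
the rank of $b$ is less than $\beta$ times the matrix size.
The connecting maps preserve this property,
since ranks and sizes add with the same multiplicities.
So $b'$ is a constant projection with
\[
\rank (b') < \beta N (m) \leq \beta \theta s (m) = 2 h.
\]
Next, each of the $s (m) / s (n)$ maps
$P_{n, j_n} \circ \cdots \circ P_{m - 1, j_{m - 1}}$
contributes a block to~$a'$.
These maps preserve~$t$,
and they select pairwise disjoint sets of $k (n)$ sphere coordinates.
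So $a'$ has as a direct summand a projection
with range $E \cong \bigoplus_{j \in J} L_j$, where $J$ has $h$ elements.
If $\zeta$ is a nonzero vector in the fiber~$E_z$,
then $a' (z) \zeta = \zeta$,
so (\ref{Eq_Wit}) forces $b' (z) y' (z)^* \zeta \neq 0$.
Thus $b' (y')^*$ embeds $E$ in the range of~$b'$,
a trivial bundle of rank less than~$2 h$.
This contradicts Lemma~\ref{L_Chern} and establishes the claim.

The claim and~(\ref{Eq_Gap}) give
\[
\rc (B) \geq \frac{2 k (n)}{\theta s (n)} - \frac{k (n) + 1}{N (n)}.
\]
As $n \to \infty$, the right hand side tends to
$2 \lambda \omega / \theta - \lambda \omega / \theta = \lambda \omega / \theta$.
\end{proof}

\section{K-theory and tracial states}\label{Sec_Ell}

We compare the invariants at the finite stages,
where the branch has almost no effect.

\begin{prp}\label{P_Ell}
Up to isomorphism, the Elliott invariant of $A_{\xi}$ does not depend on~$\xi$.
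\end{prp}

\begin{proof}
The map $\mu \mapsto \mu \circ \tr$
identifies the state space of $C (W_n \times X_n)$ with $\T (A_n)$.
Since $X_n$ is contractible, $K_1 (A_n) = 0$,
and $\tr$ identifies $K_0 (A_n)$ with
\[
H_n = \bigl\{ g \colon W_n \to \Q \mid
   {\mbox{$\sm (v) r (n) g (v) \in \Z$ for all $v \in W_n$}} \bigr\}
 \subset C (W_n \times X_n),
\]
with the pointwise order and with order unit~$1$.
The pairing is $(\mu, g) \mapsto \mu (g)$.
By~(\ref{Eq_Tr}), the maps induced by $\ph_{n + 1, n}$
are $g \mapsto \Phi_n (g)$ and $\mu \mapsto \mu \circ \Phi_n$.
The Elliott invariant of $A_{\xi}$ is obtained from these data
by taking the direct limits of the groups
and the inverse limit of the state spaces.

Only the groups $H_n$ involve~$\xi$.
Let $G_n \subset H_n$ consist of all functions
$W_n \to \frac{1}{r (n)} \Z$; this group does not involve~$\xi$.
If $g \in H_n$, then $2 r (n) g$ is integer valued.
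Since $d (n)$ is even, it follows that
\[
r (n + 1) \Phi_n (g) (v i) = d (n) r (n) g (v) + 2 r (n) g (u_n i) \in \Z.
\]
So $\Phi_n (H_n) \subset G_{n + 1}$.
Therefore the inclusions $G_n \subset H_n$ induce an isomorphism
of scaled ordered groups from $\varinjlim (G_n, \Phi_n)$ to $K_0 (A_{\xi})$,
and the pairing is still given by $(\mu, g) \mapsto \mu (g)$.
The resulting description of the Elliott invariant makes no reference to~$\xi$.
\end{proof}

\section{Local radius of comparison and the number of
 isomorphism classes}\label{Sec_Count}

The local radius of comparison of~\cite{HP}
assigns to a nonzero projection $p \in K \otimes A$
the number $\rc (p (K \otimes A) p)$,
where $K$ is the algebra of compact operators.
We need only the set of values of this function,
which we call $\Lambda (A)$.
It depends only on the isomorphism class of $K \otimes A$.

\begin{lem}\label{L_Ctbl}
If $A$ is a separable unital AH~algebra, then $\Lambda (A)$ is countable.
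\end{lem}

\begin{proof}
The set of projections in $K \otimes A$ has a countable dense subset.
Projections at distance less than~$1$ are Murray--von Neumann equivalent,
and so give isomorphic corners.
\end{proof}

For a branch~$\xi$, let $p_{\xi} \in A_1 \subset A_{\xi}$
be a diagonal projection such that $\tr (p_{\xi}) = \frac{1}{2}$
in the summand indexed by~$0$
and $\tr (p_{\xi}) = 1$ in the summand indexed by~$1$.
It exists because $r (1) = 2$.

\begin{lem}\label{L_Inj}
The function $\xi \mapsto \rc (p_{\xi} A_{\xi} p_{\xi})$ is injective.
\end{lem}

\begin{proof}
Set $R_n = r (n) \tr (\ph_{n, 1} (p_{\xi}))$, regarded as a function on~$W_n$.
By (\ref{Eq_Tr}) and~(\ref{Eq_Phi}),
\[
R_1 (i) = 1 + i
\andeqn
R_{n + 1} (v i) = d (n) R_n (v) + 2 R_n (u_n i).
\]
In particular, $R_n$ does not depend on~$\xi$.
Subtracting the case $i = 0$ from the case $i = 1$ and using induction,
we get $R_n (u 1) - R_n (u 0) = 2^{n - 1}$ for all $u \in W_{n - 1}$.

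Apply Proposition~\ref{P_rc} with $q = p_{\xi}$.
The ranks there are $N (n) = R_n (\xi | n)$, so
\[
N (1) = 1 + \xi_1
\andeqn
N (n + 1) = d (n) N (n) + 2 R_n (u_n 0) + 2^n \xi_{n + 1}.
\]
Divide by $s (n + 1) = d (n) s (n)$ and sum over~$n$.
This shows that
$\rc (p_{\xi} A_{\xi} p_{\xi}) = \lambda \omega / \theta (\xi)$, with
\[
\theta (\xi)
 = 1 + \sum_{n = 1}^{\infty} \frac{2 R_n (u_n 0)}{s (n + 1)}
     + \sum_{n = 1}^{\infty} \frac{2^{n - 1}}{s (n)} \, \xi_n.
\]
Both series converge, since their terms are nonnegative
and $\theta (\xi) \leq \lambda$.
The first does not depend on~$\xi$.
In the second, consecutive coefficients have ratio
$2 / d (n) \leq \frac{1}{4}$,
so each coefficient exceeds the sum of all later ones.
Hence $\theta (\xi)$ determines~$\xi$.
\end{proof}

\begin{thm}\label{T_Main}
For every $\omega \in (0, \infty)$,
there is a family of $2^{\aleph_0}$ simple separable unital AH~algebras
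which have stable rank one, radius of comparison~$\omega$,
and a common Elliott invariant,
and no two of which are isomorphic, or even stably isomorphic.
\end{thm}

\begin{proof}
By Lemma~\ref{L_Simple} and Propositions \ref{P_rc} and~\ref{P_Ell},
the algebras $A_{\xi}$ are simple separable unital AH~algebras
with stable rank one, radius of comparison~$\omega$,
and a common Elliott invariant.
Fix~$\xi$.
If $K \otimes A_{\eta} \cong K \otimes A_{\xi}$, then
\[
\rc (p_{\eta} A_{\eta} p_{\eta}) \in \Lambda (A_{\eta}) = \Lambda (A_{\xi}).
\]
By Lemmas \ref{L_Ctbl} and~\ref{L_Inj},
this can happen for only countably many~$\eta$.
So stable isomorphism partitions the $2^{\aleph_0}$ branches
into countable classes, and there must be $2^{\aleph_0}$ classes.
Choose one branch from each.
\end{proof}

\section{Open problems}\label{Sec_Open}

Construction~\ref{Cn_Main} requires $\omega < \infty$,
and it says nothing about the case $\omega = \infty$
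raised in \cite[Problem~4.1]{HP}.
Also, the proof of Theorem~\ref{T_Main}
bounds the isomorphism classes of branches without describing them.

\begin{pbm}
For which pairs of branches $\xi$ and $\eta$ is $A_{\xi} \cong A_{\eta}$?
\end{pbm}

\end{document}
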